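# Post-Selection Inference beyond Finite Policy Menus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional confidence intervals for the welfare of an empirically best policy have been justified for a fixed, finite menu. We construct them for every policy class of finite Vapnik–Chervonenkis (VC) dimension. Coverage is asymptotically exact given the exact policy selected, uniformly over distributions, even when every individual selection has vanishing probability. No margin condition, unique optimum, randomization or sample splitting is needed. The intervals shrink at rate $n^{-1/2}$, and their endpoints are asymptotically optimal among conditionally quantile-unbiased estimators. The results cover maximin rules under partial identification. For the minimax regret rule, we show that conditional inference at this rate can be impossible.

## 1 Introduction

Treatment rules are commonly learned from infinite classes, such as eligibility cutoffs, linear scores and decision trees (Kitagawa and Tetenov, 2018; Athey and Wager, 2021). The in-sample welfare of the winning rule is biased upward. An agency adopting that rule needs a confidence interval (CI) that is reliable for the rule it actually adopts.

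Andrews, Kitagawa and McCloskey (2024) provide such conditional CIs for a finite menu, and Han and McCloskey (2024) extend them to partially identified welfare. Both hold the menu fixed and apply a central limit theorem within each selection event. A learned cutoff, however, depends on individual observations, and conditioning on its value is beyond the reach of that argument.

This paper removes the finite-menu restriction. We relax each constraint in the truncated-normal construction by a vanishing amount and prove three results.

1. The resulting estimators are uniformly asymptotically quantile-unbiased given the selected policy (Theorem 6.1).
2. They converge at rate $n^{-1/2}$ and reduce to the conventional bounds when the optimum is well separated (Theorem 6.2).
3. No other conditionally quantile-unbiased estimator is asymptotically more concentrated around the truth (Theorem 6.3).

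The main tool is a stability property. The probability that one extra observation moves an empirical maximizer to a *nearby* policy is negligible relative to $n^{-1/2}$.

The truncated-normal construction is due to Lee et al. (2016). Its optimality in Gaussian models rests on Pfanzagl (1994) and Fithian, Sun and Taylor (2017). Outside the Gaussian model, Tibshirani et al. (2018) treat fixed dimension. Tian and Taylor (2017) and Jasiak and Tuvaandorj (2023) allow growing regression problems, under conditions on the selection constraints. Panigrahi (2023) and Bakshi et al. (2026) use randomized selection. Taylor, Loftus and Tibshirani (2016) and Green and Taylor (2025) handle a continuum for smooth Gaussian fields. Work on the best value attainable in a class, such as Whitehouse, Brunskill and Syrgkanis (2026), has a different target.

Our proof combines Stein's (1972) method with the leave-one-out monotonicity of empirical optimizers (Mukherjee et al., 2006) and Widman's (1971) hole-filling device. Caponnetto and Rakhlin (2006) showed that empirical optimizers rarely make large jumps. Exact conditioning also requires control of the small ones.

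Sections 2 and 3 present an example and the idea of the argument. Sections 4 and 5 give the framework and its applications. Section 6 states the main results, and Section 7 treats minimax regret. All proofs are in the appendix.

## 2 Motivating Example: Targeting a Program

We observe $O=(Y,D,Z,X)$, consisting of a binary outcome, a binary endogenous treatment, a binary instrument and covariates. The instrument is randomized with known probabilities $q_0,q_1>0$. Define
$$
\ell(O;d,j)=\frac{Y1\{D=d,Z=j\}}{q_j},\qquad
u(O;d,k)=1-\frac{(1-Y)1\{D=d,Z=k\}}{q_k}.
$$
The bounds of Manski (1990) read
$$
\max_jE[\ell(O;d,j)\mid X]\le E[Y(d)\mid X]\le\min_kE[u(O;d,k)\mid X]. \tag{2.1}
$$

A policy $\delta$ maps covariates to treatments, and has welfare $W(\delta)=E[Y(\delta(X))]$. Let $\mathcal J$ and $\mathcal K$ be classes of maps from covariates to indices of bounds. Then $L(\delta)\le W(\delta)\le U(\delta)$, where
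$$
L(\delta)=\sup_{j\in\mathcal J}E\,\ell(O;\delta(X),j(X)),\qquad
U(\delta)=\inf_{k\in\mathcal K}E\,u(O;\delta(X),k(X)).
$$
Any choice of $j$ and $k$ gives valid bounds, as in the dual approach of Ji, Lei and Spector (2023).

The maximin policy $\hat\delta$ maximizes the sample analog of $L$. We seek a CI for $[L(\hat\delta),U(\hat\delta)]$ that is valid given $\hat\delta$. With constant maps $\delta,j,k$, this is the Manski example of Han and McCloskey (2024).

## 3 The Obstacles and Their Resolution: An Illustration

### 3.1 Why Does the Finite-Menu Argument Break Down?

Take cutoff policies $1\{X\le t\}$ with continuous $X$. Two problems arise.

First, each value of the selected cutoff typically has vanishing probability. A coverage error that is small for each value, after weighting by its probability, then guarantees nothing. We must control the *sum* of these errors.

Second, with a binary outcome, cutoffs that separate different observations can tie exactly. The usual truncation limit can then equal the estimate, so that the usual CI degenerates.

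### 3.2 Adding One Observation

Write the standardized estimation error of the winner as $T=n^{-1/2}\sum_ie_{\hat\pi}(O_i)$, where each $e_\pi$ has mean zero. For a symmetric statistic $H$,
$$
E[TH]=\sqrt n\,E[e_{\hat\pi}(O_n)H].
$$
If $O_n$ leaves the winner unchanged, a Taylor expansion in $O_n$ yields Stein's equation for the normal law. A change of winner has probability $O(n^{-1/2})$, so it cannot be ignored. Changes to distant policies produce the truncation, and we show that changes to nearby policies contribute nothing. The argument allows $H$ to depend on $\hat\pi$ in an arbitrary way, which is what permits exact conditioning.

## 4 General Framework

Let $O_1,\dots,O_n$ be i.i.d. with law $P$. Write $\mathbb P_n$ for the empirical measure and $\mathbb G_n=\sqrt n(\mathbb P_n-P)$.

Let $\mathcal A$ be a finite set of labels. For $s=1,\dots,S$, let $\Pi_s$ be a countable class of measurable maps from the sample space to $\mathcal A$, with a fixed enumeration. A policy is $\pi=(\pi_1,\dots,\pi_S)\in\prod_s\Pi_s$. Given measurable selection scores $\psi^s$ and a target score $\varphi$, put
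$$
\psi^s_\pi(o)=\psi^s(o;\pi_1(o),\dots,\pi_s(o)),\qquad
\varphi_\pi(o)=\varphi(o;\pi_1(o),\dots,\pi_S(o)).
$$

**Definition 4.1 (Sequential selection).** For $s=1,\dots,S$, the rule $\hat\pi_s$ is the first element $\pi'$ of $\Pi_s$ that maximizes $\mathbb P_n\psi^s_{(\hat\pi_1,\dots,\hat\pi_{s-1},\pi')}$.

The criterion takes finitely many values, so the maximum is attained. Some restriction on tie-breaking is unavoidable, because a free choice among infinitely many tied rules could encode the estimate itself.

The parameter of interest is $\theta(\hat\pi)$, where $\theta(\pi)=P\varphi_\pi$. Let $\sigma^2(\pi)$ be the variance of $\varphi_\pi$.

**Assumption 4.1.** For each $s$ and $v\in\mathcal A$, the sets $\{o:\pi_s(o)=v\}$, $\pi_s\in\Pi_s$, have VC dimension at most $V$.

**Assumption 4.2.** All scores lie in $[-1,1]$, and $\sigma(\pi)\ge\sigma_0>0$ for all $\pi$.

**Assumption 4.3.** For each $s$, all $v,v'\in\mathcal A^s$ and all $t>0$,
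$$
P\big(0<|\psi^s(O;v)-\psi^s(O;v')|\le t\big)\le\varpi(t),
$$
where $\varpi(t)\to0$ as $t\downarrow0$.

Assumption 4.3 holds for any single distribution and fixed scores. It holds over all distributions if the scores take values in a fixed finite set. It concerns realized scores and places no restriction on treatment effects: every policy may have the same welfare.

A *design* consists of the distribution, classes, enumerations and scores. Let $\mathcal P$ contain all designs that satisfy these assumptions with given $(|\mathcal A|,S,V,\sigma_0,\varpi)$. Since our results are uniform over $\mathcal P$, designs may change with $n$.

## 5 Examples

**Example 1 (Empirical welfare maximization).** Take $S=1$ and let $\psi^1=\varphi$ be a rescaled inverse-probability-weighted outcome. Cutoffs, linear rules and trees of bounded depth with rational parameters satisfy Assumption 4.1. The target may also be a different outcome from the one used for selection.

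**Example 2 (Maximin policies).** In Section 2, take VC classes for $\delta$, $j$ and $k$. The first stage chooses $(\delta,j)$ with score $\ell$, and the second chooses $k$ with score $-u$. After rescaling, the assumptions hold if the probabilities $P(Y=y,D=d\mid Z,X)$ are bounded away from zero. The construction applies to any finite system of bounds of the form (2.1), including bounds in which $d$ indexes dynamic regimes.

**Example 3 (Backward induction).** Let stage $s$ choose the rule for the $s$th period from the end, by maximizing weighted welfare given the rules already chosen for later periods. This fits Definition 4.1 directly.

## 6 Confidence Interval Construction, Validity and Optimality

### 6.1 Construction

The *contrasts* at $\pi$ are
$$
\mathcal C(\pi)=\big\{\psi^s_\pi-\psi^s_{(\pi_1,\dots,\pi_{s-1},\pi')}:\ s\le S,\ \pi'\in\Pi_s\big\}.
$$
Let $\hat\sigma^2$ be the sample variance of $\varphi_{\hat\pi}$, and let $\hat e=(\varphi_{\hat\pi}-\mathbb P_n\varphi_{\hat\pi})/\hat\sigma$. For $c\in\mathcal C(\hat\pi)$, define
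$$
\Delta(c)=\sqrt n\,\mathbb P_nc\ge0,\qquad \hat\beta(c)=\mathbb P_n(c\hat e).
$$

Choose $\kappa=\kappa_n\to0$ with $n^{1/4}\kappa\to\infty$. With $\inf\emptyset=\infty$, set
$$
\hat a=\inf_{\hat\beta(c)>0}\frac{\Delta(c)+\kappa}{\hat\beta(c)},\qquad
\hat b=\inf_{\hat\beta(c)<0}\frac{\Delta(c)+\kappa}{|\hat\beta(c)|}.
$$
For $a,b\in(0,\infty]$ and $\alpha\in(0,1)$, let $q_\alpha(a,b)$ be the unique solution in $y$ of
$$
F(y;a,b)\equiv\frac{\Phi(y)-\Phi(y-a)}{\Phi(y+b)-\Phi(y-a)}=1-\alpha.
$$
The function $F$ increases strictly in $y$ from 0 to 1, and $q_\alpha$ is continuous. Our estimator is
$$
\hat\theta_\alpha=\mathbb P_n\varphi_{\hat\pi}-n^{-1/2}\hat\sigma\,q_\alpha(\hat a,\hat b).
$$
If $\hat\sigma=0$, set $\hat\theta_\alpha=\mathbb P_n\varphi_{\hat\pi}$.

The constraints need not be listed. Reweight observation $i$ by $1-t\hat e(O_i)/\sqrt n$. Then $\hat a\ge t$ exactly when, at every stage, $\hat\pi_s$ remains within $\kappa/\sqrt n$ of maximizing the reweighted average score. Thus $\hat a$ can be found by bisection with the original optimizer, and $\hat b$ by reversing the sign of $t$.

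### 6.2 Validity and Precision

**Theorem 6.1.** For every $\alpha\in(0,1)$,
$$
\lim_{n\to\infty}\sup_{\mathcal P}E\left|\Pr\big(\theta(\hat\pi)\le\hat\theta_\alpha\mid\hat\pi\big)-\alpha\right|=0.
$$

The expectation is the sum, over all policies, of the probability-weighted conditional coverage errors. In this sense $\hat\theta_{1/2}$ is conditionally median-unbiased, and $[\hat\theta_{\alpha/2},\hat\theta_{1-\alpha/2}]$ has conditional coverage $1-\alpha$.

**Corollary 6.1.** In Example 2, compute $\hat\theta^L$ from the first stage with target $\ell$. Compute $\hat\theta^U$ from both stages with target $u$. Then
$$
\sup_{\mathcal P}E\Big(1-\alpha_1-\alpha_2-\Pr\big([L(\hat\delta),U(\hat\delta)]\subseteq[\hat\theta^L_{\alpha_1},\hat\theta^U_{1-\alpha_2}]\mid\hat\delta\big)\Big)_+\to0.
$$

**Theorem 6.2.**

1. There is a constant $C$ such that, for all $x>0$,
$$
\limsup_n\sup_{\mathcal P}\Pr\big(\sqrt n|\hat\theta_\alpha-\theta(\hat\pi)|\ge x\big)\le C/x.
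$$
2. Let $S=1$ and consider a sequence of designs. Suppose that, for each $x$, the supremum of $P(\psi^1_\pi\ne\psi^1_{\pi'})$ over pairs whose population criteria are within $x/\sqrt n$ of optimal tends to zero. Then
$$
\hat\theta_\alpha=\mathbb P_n\varphi_{\hat\pi}-n^{-1/2}\hat\sigma z_{1-\alpha}+o_P(n^{-1/2}).
$$

### 6.3 Optimality

Fix a sequence of designs in $\mathcal P$. A *local perturbation* replaces $P$ by the law with density $1+h_n/\sqrt n$ relative to $P$, where $Ph_n=0$ and the $h_n$ are uniformly bounded.

Call $\tilde\theta$ *conditionally $\alpha$-quantile-unbiased* if
$$
E\big|\Pr(\theta(\hat\pi)\le\tilde\theta\mid\hat\pi)-\alpha\big|\to0
$$
under every local perturbation, with $\theta$ evaluated under the perturbed law. Perturbed designs satisfy the assumptions with slightly weaker constants, so $\hat\theta_\alpha$ has this property.

**Theorem 6.3.** Let $\tilde\theta$ be conditionally $\alpha$-quantile-unbiased. Write $\tilde\xi=\sqrt n(\tilde\theta-\theta(\hat\pi))/\sigma(\hat\pi)$, and define $\hat\xi$ in the same way from $\hat\theta_\alpha$. For any sets of policies $B_n$ and any $x>0$,
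$$
\begin{aligned}
\Pr(\hat\pi\in B_n,\ \tilde\xi\ge x)&\ge\Pr(\hat\pi\in B_n,\ \hat\xi\ge x)-o(1),\\
\Pr(\hat\pi\in B_n,\ \tilde\xi<-x)&\ge\Pr(\hat\pi\in B_n,\ \hat\xi<-x)-o(1).
\end{aligned}
$$

Conditional CIs have heavy-tailed lengths even for finite menus (Kivaranovic and Leeb, 2021). Theorem 6.3 shows that no competing estimator has lighter error tails than ours.

The bound refers to a locally unrestricted law for $O$. Known restrictions, such as assignment probabilities, may permit better scores. Under partial identification, exactness and optimality concern the selected components of the bounds, and coverage of $[L(\hat\delta),U(\hat\delta)]$ can be conservative.

## 7 A Limit to Conditioning: Minimax Regret

For finite menus, Han and McCloskey (2024) also cover minimax regret. That result does not extend to VC classes.

Let $D$ be a fair coin, and let $1\{Y=D\}$ be Bernoulli$(p)$ independently of $D$. Let $X$ be an independent uniform lottery number, and consider the rules $1\{X\le t\}$ with rational $t\in[0,1]$.

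Without further assumptions, the average treatment effect lies in $[p-1,p]$. The maximum regret of rule $t$ is $\max\{t(1-p),(1-t)p\}$. The plug-in minimax regret rule is therefore the fractional rule $\hat t=\mathbb P_n1\{Y=D\}$ of Manski (2007). The lower bound on welfare is
$$
L_p(t)=(1-t)/2+p(t-1/2).
$$

**Proposition 7.1.** Suppose that a lower confidence bound $\tilde L$ satisfies
$$
\sup_{p\in[1/2,7/8]}E_p\big(\Pr\nolimits_p(L_p(\hat t)<\tilde L\mid\hat t)-\alpha\big)_+\to0.
$$
Then, at $p=3/4$ and for every $x>0$,
$$
\limsup_n\Pr\nolimits_p\big(\tilde L>L_p(\hat t)-x/\sqrt n\big)\le\alpha.
$$

So a VC policy class alone does not suffice. The form of selection in Definition 4.1 matters.

Our positive results hold $V$ fixed and give no rate for the coverage error. They do not cover scores whose nuisance functions are fitted on the same sample.

## Appendix A: Proofs

Constants $C$ depend only on $(|\mathcal A|,S,V,\sigma_0,\varpi)$, on $\alpha$ and on displayed subscripts. The *size* of a contrast $c$ is $P(c\ne0)$.

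Each function class below arises by inserting boundedly many policies into a fixed bounded function. By Assumption 4.1, its $L^2(Q)$ covering numbers are polynomial, uniformly in $Q$. Chaining (van der Vaart and Wellner, 1996, Theorems 2.6.4, 2.8.3 and 2.14.1) and the bounded differences inequality then give, for every $\lambda>0$,
$$
E\exp\big(\lambda\sup_f|\mathbb G_nf|\big)\le C_\lambda,\qquad
\lim_{\rho\downarrow0}\limsup_n\sup_{\mathcal P}E\sup_{P|f-f'|\le\rho}|\mathbb G_n(f-f')|=0. \tag{A.1}
$$

### A.1 Stability of the Selected Policy

Write $\pi^+=\hat\pi$, and let $\pi^-$ be the selection from the first $n-1$ observations. A *switch* is the event $\pi^+\ne\pi^-$. Its *stage* $s$ is the first at which they differ, and its *size* is that of $c=\psi^s_{\pi^+}-\psi^s_{\pi^-}$.

At a switch, $c\in\mathcal C(\pi^+)$, $-c\in\mathcal C(\pi^-)$ and
$$
\sum_{i<n}c(O_i)\le0\le\sum_{i\le n}c(O_i).
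$$
The tie-breaking rule prevents both sums from being zero. Hence
$$
c(O_n)>0,\quad\text{and both sums are at most 2 in absolute value.} \tag{A.2}
$$

**Lemma A.1.** For $r>0$ and $x\ge1$, the probability that some $c\in\mathcal C(\hat\pi)$ has size above $r$ and $\sum_{i\le n}c(O_i)\le x$ is at most $C_rx/\sqrt n$.

**Lemma A.2.** We have $\Pr(\text{switch})\le C/\sqrt n$. Moreover,
$$
\epsilon(r)\equiv\limsup_n\sup_{\mathcal P}\sqrt n\Pr(\text{switch of size at most }r)\to0\quad\text{as }r\downarrow0.
$$

We prove the lemmas together by induction on the stage. Fix $s$, and assume both for earlier stages.

**Proof of Lemma A.1 at stage $s$:** We may assume $x\le\sqrt n$. Write $\psi[\pi']=\psi^s_{(\hat\pi_1,\dots,\hat\pi_{s-1},\pi')}$, and draw $m$ further observations $O'_1,\dots,O'_m$. Let $\tilde\pi$ be the first maximizer of the sum of $\psi[\pi']$ over the pooled sample. Let $J\ge0$ be the pooled sum of $\psi[\tilde\pi]-\psi[\hat\pi_s]$. The original observations contribute at most zero to $J$, so
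$$
EJ\le m\,E\big[\psi[\tilde\pi](O'_1)-\psi[\hat\pi_s](O'_1)\big].
$$

Interchanging $O_1$ and $O'_1$ changes the earlier stages with probability at most $C/\sqrt n$, by induction. Otherwise it leaves $\psi[\tilde\pi]$ unchanged. By exchangeability and (A.1),
$$
E\,\psi[\tilde\pi](O'_1)\le E\,\mathbb P_n\psi[\tilde\pi]+\frac C{\sqrt n}
\le E\,\mathbb P_n\psi[\hat\pi_s]+\frac C{\sqrt n}
\le E\,P\psi[\hat\pi_s]+\frac{C'}{\sqrt n}.
$$
Thus $EJ\le Cm/\sqrt n$.

Let $\mathcal E$ be the event in the lemma for stage-$s$ contrasts, and on $\mathcal E$ take the first such $c$. Assumption 4.3 gives $Pc^2\ge2v_r$ for some $v_r>0$. Since $0\le\mathbb P_nc\le n^{-1/2}$, (A.1) gives $E[|Pc|;\mathcal E]\le C/\sqrt n$. Consequently $\mathcal E'=\mathcal E\cap\{(Pc)^2\le v_r\}$ satisfies $\Pr(\mathcal E\setminus\mathcal E')\le C_r/\sqrt n$.

On $\mathcal E'$, the variance of $c$ is at least $v_r$, and $J\ge(-\sum_{i\le m}c(O'_i))_+-x$. Hölder's inequality, applied with the second and fourth moments of the centered sum, gives some $\gamma_r>0$ with
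$$
E[J\mid O_1,\dots,O_n]\ge\gamma_r\sqrt m-m|Pc|-x\quad\text{on }\mathcal E'.
$$
Taking $m=\lceil(2x/\gamma_r)^2\rceil$ yields $x\Pr(\mathcal E')\le C_rx^2/\sqrt n$. ∎

**Proof of Lemma A.2 at stage $s$:** Let $p_s(I)$ be $\sqrt n$ times the probability of a stage-$s$ switch with size in $I$. Define $p_{<s}$ and $p_{\le s}$ by summing over stages. By (A.2) and Lemma A.1, $p_s((r,1])\le C_r$.

*Step 1: a localized rank.* Put $N=|\mathcal A|^s$ and
$$
g_\pi(o)=\#\{v\in\mathcal A^s:\psi^s(o;v)<\psi^s_\pi(o)\}.
$$
At a stage-$s$ switch of size at most $r$, we have $g_{\pi^+}(O_n)\ge g_{\pi^-}(O_n)+1$ and $P|g_{\pi^+}-g_{\pi^-}|\le Nr$.

Take a $\rho$-net $g_1,\dots,g_K$ of this class in $L^1(P)$, with $K\le C_\rho$. Let $\bar g_\pi$ be the average of the $g_k$ with weights proportional to $(2\rho-P|g_\pi-g_k|)_+$. These numbers sum to at least $\rho$, so
$$
\|\bar g_\pi-\bar g_{\pi'}\|_\infty\le C_\rho P|g_\pi-g_{\pi'}|.
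$$
Set $h_\pi=g_\pi-\bar g_\pi$. It is a convex combination of differences $g_\pi-g_k$ of $L^1(P)$ norm at most $2\rho$. Hence $|h_\pi|\le N$ and $P|h_\pi|\le2\rho$. By (A.1), $E\sup_\pi|\mathbb G_nh_\pi|\le\omega_n(\rho)$, where $\omega_n$ is bounded and $\lim_{\rho\downarrow0}\limsup_n\omega_n(\rho)=0$.

Exchangeability gives
$$
E[h_{\pi^+}(O_n)-h_{\pi^-}(O_n)]=E(\mathbb P_n-P)h_{\pi^+}+E[Ph_{\pi^+}-Ph_{\pi^-}].
$$
The integrand on the left vanishes unless there is a switch by stage $s$. For $r$ below a threshold $r(\rho)>0$, it is at least $1/2$ at stage-$s$ switches of size at most $r$. Let $\mathcal S$ be the event of any other switch by stage $s$. Then
$$
\tfrac12p_s([0,r])\le\omega_n(\rho)+4\rho\,p_{\le s}([0,1])
+\sqrt n\,E\big[|h_{\pi^+}(O_n)|+|h_{\pi^-}(O_n)|;\mathcal S\big]. \tag{A.3}
$$

*Step 2: all switches.* Take $\rho=1/16$ and fix $r<r(\rho)$. The last term of (A.3) is at most $2N\{p_s((r,1])+p_{<s}([0,1])\}\le C$. Moving $\frac14p_s([0,r])$ to the left shows that $p_s([0,1])\le C$.

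*Step 3: small switches.* Fix $R>0$, and take any $\rho$ and $r<\min\{R,r(\rho)\}$. Switches in $\mathcal S$ of size at most $R$ contribute at most
$$
2N\{p_s((r,R])+p_{<s}([0,R])\}
$$
to (A.3).

By (A.2), the remaining switches lie in $\mathcal E^-\cap\mathcal E^+$. These are the events of Lemma A.1 for stages up to $s$, with size above $R$, $x=2$, and $n-1$ or $n$ observations respectively. The event $\mathcal E^-$ is independent of $O_n$, so
$$
E[|h_{\pi^-}(O_n)|;\mathcal E^-]\le C_R\rho/\sqrt n.
$$
The event $\mathcal E^+$ is symmetric in the sample, and $\mathbb P_n|h_\pi|\le2\rho+n^{-1/2}\sup_{\pi',\pi''}\big|\mathbb G_n|g_{\pi'}-g_{\pi''}|\big|$. By Cauchy–Schwarz,
$$
E[|h_{\pi^+}(O_n)|;\mathcal E^+]=E[\mathbb P_n|h_{\pi^+}|;\mathcal E^+]\le C_R(\rho n^{-1/2}+n^{-3/4}).
$$

Now add $2Np_s([0,r])$ to both sides of (A.3). Write $\epsilon_s$ and $\epsilon_{<s}$ for the versions of $\epsilon$ restricted to those stages. Letting $n\to\infty$, then $r\downarrow0$, then $\rho\downarrow0$ gives
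$$
(2N+\tfrac12)\epsilon_s(0+)\le2N\epsilon_s(R)+2N\epsilon_{<s}(R).
$$
Let $R\downarrow0$. By induction $\epsilon_{<s}(0+)=0$, and by Step 2 $\epsilon_s(0+)$ is finite. Hence $\epsilon_s(0+)=0$. ∎

### A.2 The Conditional Limit Law

Put $e_\pi=(\varphi_\pi-\theta(\pi))/\sigma(\pi)$, $T=\mathbb G_ne_{\hat\pi}$ and $\beta(c)=P(ce_{\hat\pi})$. By (A.1), $ET^2\le C$.

For $r\ge0$, define $a_r,b_r$ like $\hat a,\hat b$, but with $\beta$ in place of $\hat\beta$ and using only contrasts of size above $r$. Let $\Gamma_r$ be the infimum of $\Delta(c)$ over those contrasts. For fixed $r,\eta>0$ and large $n$, Lemma A.1 gives
$$
\Pr(\Gamma_r\le\eta)\le C_r\eta. \tag{A.4}
$$

**Lemma A.3.** Fix $r>0$. Let $h(t,a_0,b_0,a_r,b_r)$ be smooth and bounded, with bounded first and second derivatives. Suppose it is eventually constant in each of its last four arguments. Put $\mathcal D=\partial_t+\partial_{a_0}-\partial_{b_0}+\partial_{a_r}-\partial_{b_r}$, and evaluate $h$ at $t=T$. Then
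$$
\limsup_n\sup_{\mathcal P,\,|w|\le1}\big|E[w(\hat\pi)(\mathcal Dh-Th)]\big|\le C\|h\|_\infty.
$$
If $h$ vanishes whenever $\min(a_r,b_r)<\zeta$ for some $\zeta>0$, the bound improves to $C\|h\|_\infty\epsilon(r)$.

**Proof:** A superscript $-$ denotes a statistic computed from $\pi^-$ and the first $n-1$ observations, with sums still divided by $\sqrt n$. Take $A\ge3$ such that $h$ is constant in each of its last four arguments from $A-1$ onward. Put $\Lambda=A/\kappa$.

*Step 1: linearization.* Let $M$ be one of $a_0,b_0,a_r,b_r,\Gamma_r$, capped at $A$. Contrasts with $|\beta|<\kappa/A$ do not affect the first four after capping. Thus
$$
M=\inf_j\Big\{d_j+n^{-1/2}\sum_if_j(O_i)\Big\}
$$
over a countable family determined by $\hat\pi$ and $P$. The family includes $(d,f)=(A,0)$. Every $d_j$ is nonnegative, and every $f_j$ is a contrast multiplied by a number in $[0,\Lambda]$.

Let $f^+$ and $f^-$ belong to the first indices within $1/n$ of the infimum, for $n$ and $n-1$ observations respectively. If there is no switch, the remainder $\mathcal R=M^-+n^{-1/2}f^-(O_n)-M$ satisfies
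$$
-1/n\le\mathcal R\le n^{-1/2}(f^--f^+)(O_n)+1/n.
$$
We have $\mathbb P_nf^+\ge0$ and $\mathbb P_{n-1}f^-\le2(A+1)/\sqrt n$. By exchangeability and (A.1),
$$
E(f^--f^+)(O_n)=E\,Pf^--E\,\mathbb P_nf^+\le C_A\Lambda/\sqrt n.
$$
Excluding switches changes this expectation by at most $4\Lambda\Pr(\text{switch})$. Lemma A.2 therefore gives
$$
E[|\mathcal R|;\text{no switch}]\le C_A\Lambda/n.
$$
Also, $|M-M^-|\le3\Lambda/\sqrt n$ when there is no switch.

*Step 2: Stein's identity.* Let $H$ be a smooth bounded function of $T$ and these statistics $M_l$, with bounded first and second derivatives. By symmetry, and since $Pe_{\pi^-}=0$,
$$
E[w(\hat\pi)TH]=\sqrt n\,E\big[w(\pi^+)e_{\pi^+}(O_n)H-w(\pi^-)e_{\pi^-}(O_n)H^-\big].
$$
When there is no switch, expand $H-H^-$ using Step 1. The remainders contribute $O(\Lambda^2/\sqrt n)=o(1)$. Extending the linear term to all samples costs $O(\Lambda/\sqrt n)$. Integrating that term over $O_n$ gives
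$$
\Big|E[w(\hat\pi)TH]-E\Big[w(\pi^-)\Big(\partial_tH^-+\sum_lP(f_l^-e_{\pi^-})\,\partial_lH^-\Big)\Big]\Big|
\le C\sqrt n\,E[|H|+|H^-|;\text{switch}]+o(1). \tag{A.5}
$$

Take $H=h$. Whenever the corresponding derivative is nonzero, $P(f_l^-e_{\pi^-})$ equals $1$ for $a_0,a_r$ and $-1$ for $b_0,b_r$. By Step 1 and Lemma A.2, the superscripts can then be dropped at cost $o(1)$. This proves the first claim.

*Step 3: removing large switches.* For $0<\eta<1$, take $H=h\,\chi(\Gamma_r/\eta)$. Here $\chi$ is smooth with values in $[0,1]$, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. By (A.2), for large $n$ both $H$ and $H^-$ vanish at switches of size above $r$. The limit superior of the right side of (A.5) is thus at most $C\|h\|_\infty\epsilon(r)$.

Differentiating $\chi$ adds one term. Where it is nonzero, $\Gamma_r^-\le2\eta$ and $a_r^-,b_r^-\ge\zeta$. The nearly minimizing contrast $c$ for $\Gamma_r^-$ then satisfies
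$$
|P(ce_{\pi^-})|\le(2\eta+1/n+\kappa)/\zeta.
$$
This cancels the factor $1/\eta$ from differentiation. By (A.4), the term has expectation at most $C_{r,h}\eta$ in absolute value for large $n$. Also by (A.4), replacing $\chi$ by 1 elsewhere has a cost that vanishes as $\eta\downarrow0$. ∎

Fix any sequence of designs and of functions $w=w_n(\hat\pi)\in\{0,1\}$. Along a subsequence,
$$
\big(w,\ T,\ (a_r,b_r)_{r\in\{0,1/2,1/3,\dots\}}\big)
$$
converges in law, with $a_r,b_r\in[0,\infty]$. Use the same symbols for the limit. Write $\tau_r^-=T-a_r$ and $\tau_r^+=T+b_r$.

**Lemma A.4.** In the limit:

1. $\Pr(\min(a_0,b_0)\le t)\le Ct$ for all $t>0$.
2. $\tau_r^\pm\to\tau_0^\pm$ almost surely as $r\downarrow0$.
3. Given $(w,\tau_0^-,\tau_0^+)$, $T$ is standard normal truncated to $(\tau_0^-,\tau_0^+)$.

**Proof:** Apply Lemma A.3 with weight one and $h=\nu(a_0/t)$. Here $\nu$ is smooth and nondecreasing, equals the identity on $[0,1]$, and is constant from 2 onward. This gives $\Pr(a_0\le t)/t\le C$. The same argument applies to $b_0$, proving part 1.

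By monotonicity, $\tau_r^\pm$ have limits $\tau_*^\pm$ as $r\downarrow0$. By part 1, almost surely
$$
\tau_*^-\le\tau_0^-<T<\tau_0^+\le\tau_*^+. \tag{A.6}
$$

Let $m$ be smooth and supported in a compact interval $I$, and take
$$
h=m(T)\,k(\tau_r^-,\tau_r^+)\,\tilde k(\tau_0^-,\tau_0^+).
$$
Here $k$ and $\tilde k$ are products of smooth univariate functions that are constant near $\pm\infty$. Require $k$ to vanish unless its first argument is below $\min I-\zeta$ and its second is above $\max I+\zeta$.

The operator $\mathcal D$ annihilates each $\tau_r^\pm$. The second part of Lemma A.3 therefore applies with $\mathcal Dh=m'k\tilde k$. Letting $r\downarrow0$ and using Lemma A.2,
$$
E\big[w\{m'(T)-Tm(T)\}\,k(\tau_*^-,\tau_*^+)\,\tilde k(\tau_0^-,\tau_0^+)\big]=0.
$$
The same holds with $1-w$ in place of $w$.

Let $\mu$ be the conditional law of $T$ given $(w,\tau_*^\pm,\tau_0^\pm)$. Use a monotone class argument and countable dense families of $m$ on rational intervals. Almost surely, $\mu'+t\mu=0$ on $(\tau_*^-,\tau_*^+)$ in the sense of distributions. Hence $\mu$ has density proportional to $e^{-t^2/2}$ on that whole interval. By (A.6), $\mu$ is concentrated on $(\tau_0^-,\tau_0^+)$, so the two intervals coincide. ∎

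### A.3 Proofs of the Main Results

**Proof of Theorem 6.1:** By (A.1), $\hat\sigma/\sigma(\hat\pi)\to1$ in probability and $\sup_c|\hat\beta(c)-\beta(c)|=O_P(n^{-1/2})$. Since $\Delta\ge0$,
$$
|1/\hat a-1/a_0|+|1/\hat b-1/b_0|\le2\sup_c|\hat\beta(c)-\beta(c)|/\kappa=o_P(1).
$$
Along any subsequence as above, and jointly with the other variables,
$$
\hat\xi\ \Rightarrow\ T-q_\alpha(a_0,b_0). \tag{A.7}
$$

This limit is nonnegative exactly when $F(T;a_0,b_0)\ge1-\alpha$. By Lemma A.4, $F(T;a_0,b_0)$ is uniform given $w$. Thus $E[w(1\{\hat\xi\ge0\}-\alpha)]\to0$, and likewise for $1-w$.

Choose $w=1\{\Pr(\hat\xi\ge0\mid\hat\pi)>\alpha\}$. The difference of the two expectations is then the quantity in the theorem. Every subsequence of every sequence of designs has a further subsequence of this kind, which gives uniformity. ∎

**Proof of Corollary 6.1:** The mean of the selected lower score is at most $L(\hat\delta)$. The mean of the selected upper score is at least $U(\hat\delta)$. Apply Theorem 6.1 to each, condition down to $\hat\delta$ by Jensen's inequality, and use the union bound. ∎

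**Proof of Theorem 6.2:** The quantity $F(y;a,b)$ is the mass of $[-a,0]$ under the density proportional to $e^{-yz-z^2/2}$ on $[-a,b]$. For $y>0$, it follows that
$$
\frac{1-F}{F}\le\frac{e^{1/2}}{e^{y\min(a,1)}-1}.
$$
The symmetric bound holds for $y<0$. Hence $|q_\alpha(a,b)|\le C/\min(a,b,1)$. Part 1 now follows from (A.7), Lemma A.4 and $\sigma\le1$.

For part 2, any policy whose empirical criterion is within $x/\sqrt n$ of the maximum has population regret $O_P(n^{-1/2})$, by (A.1). The hypothesis therefore gives $\Gamma_r\to\infty$ in probability for each $r>0$. Since $|\beta|\le2$, every subsequential limit has $a_r=b_r=\infty$. Lemma A.4 gives $a_0=b_0=\infty$, and $q_\alpha(\infty,\infty)=z_{1-\alpha}$. ∎

**Proof of Theorem 6.3:** Fix $x\ne0$.

*Step 1: local perturbations.* A perturbation $h$ changes $\theta(\pi)$ by $\sigma(\pi)P(he_\pi)/\sqrt n$. Its likelihood ratio differs from $\exp(\mathbb G_nh-Ph^2/2)$ by $o(1)$ in $L^1$. The hypothesis thus gives, uniformly over uniformly bounded mean-zero $h$,
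$$
\sup_{|w|\le1}\Big|E\Big[w(\hat\pi)e^{\mathbb G_nh}\big(1\{\tilde\xi\ge P(he_{\hat\pi})\}-\alpha\big)\Big]\Big|\to0. \tag{A.8}
$$

Take a fixed number of contrasts $f_1,\dots,f_K$, which may depend on $n$. For $\lambda\in\mathbb R^K$, set
$$
h_\pi=xe_\pi+\sum_k\lambda_k\{f_k-Pf_k-P(f_ke_\pi)e_\pi\}.
$$
We claim that (A.8) also holds with $h=h_{\hat\pi}$. It suffices to consider $w\ge0$.

For $0<\varepsilon<1/2$, partition the policies into boundedly many cells. Arrange that in each cell $h_\pi$ and $e_\pi$ are within $\varepsilon$ in $L^2(P)$ of their values at a representative $\pi_0$. The functions $h^\pm=h_{\pi_0}\pm2\varepsilon e_{\pi_0}$ satisfy
$$
P(h^-e_\pi)\le P(h_\pi e_\pi)\le P(h^+e_\pi)
$$
throughout the cell. Apply (A.8) to $h^+$ and $h^-$ on each cell and sum. This bounds the desired expectation from below and above, up to the error of replacing $e^{\mathbb G_nh^\pm}$ by $e^{\mathbb G_nh_{\hat\pi}}$. By (A.1), that error vanishes in $L^1$ as $n\to\infty$ and then $\varepsilon\downarrow0$. The claim follows.

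*Step 2: completeness.* Put
$$
\mathcal Z(f)=\mathbb G_nf-P(fe_{\hat\pi})T,\qquad
\mathcal Z=(\mathcal Z(f_k))_{k\le K},\qquad
Q=e^{xT}(1\{\tilde\xi\ge x\}-\alpha).
$$
Step 1 says that $E[wQe^{\lambda'\mathcal Z}]\to0$ for every $\lambda$, uniformly in $w$.

The signed measures $E[wQ;\mathcal Z\in\cdot\,]$ have uniformly bounded exponential moments. By uniqueness of Laplace transforms, their only weak limit is zero. Hence, for any finite collection of bounded continuous $k_j$ and uniformly bounded $w_j$,
$$
E\Big[Q\sum_jw_j(\hat\pi)k_j(\mathcal Z)\Big]\to0. \tag{A.9}
$$

Since $\Delta(c)=\mathcal Z(c)+\sqrt nPc+\beta(c)T$, the limits $\tau_r^\pm$ depend on the data only through $\hat\pi$ and $\mathcal Z(\cdot)$. Choose the $f_k$ to form a fine net of all contrasts. Replace each $\mathcal Z(c)$ by the coordinate of $\mathcal Z$ at the nearest net point, and replace $\mathcal Z$ by a nearby grid point. For any $\varepsilon>0$, (A.1) lets us make all resulting errors at most $\varepsilon$ with probability at least $1-\varepsilon$, for large $n$.

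On $\{\Gamma_r>\eta\}$, these errors multiply $a_r$ and $b_r$ by factors in $[1-\varepsilon/\eta,1+\varepsilon/\eta]$. Now use (A.4) and a continuous partition of unity around the grid points in a large cube. For $r>0$ and any continuous $k$ on $[-\infty,\infty]^2$, the variable $w\,k(\tau_r^-,\tau_r^+)$ is approximated arbitrarily well in probability by bounded sums of the form in (A.9). Since $EQ^2$ is bounded,
$$
E[w\,k(\tau_r^-,\tau_r^+)Q]\to0.
$$

*Step 3: comparison.* Take $w=1\{\hat\pi\in B_n\}$. Pass to a subsequential limit that also includes $\tilde I=1\{\tilde\xi\ge x\}$. Let $r\downarrow0$ and use Lemma A.4 to obtain
$$
E[e^{xT}(\tilde I-\alpha)\mid w,\tau_0^\pm]=0.
$$

By (A.7), the limit of $1\{\hat\xi\ge x\}$ is $\hat I=1\{T\ge t_x\}$. Here $t_x$ is the $1-\alpha$ quantile of $N(x,1)$ truncated to $(\tau_0^-,\tau_0^+)$. By Lemma A.4, $\hat I$ satisfies the same identity as $\tilde I$.

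For $x>0$, we have $(\tilde I-\hat I)(e^{xt_x}-e^{xT})\ge0$ pointwise. Taking conditional expectations gives $E[\tilde I-\hat I\mid w,\tau_0^\pm]\ge0$. For $x<0$ both inequalities reverse. Multiplying by $w$ and integrating proves the two claims. ∎

**Proof of Proposition 7.1:** The statistic $\hat t$ is sufficient for $p$. Put $p=3/4$ and $p_n=p-8x/\sqrt n$. On $\{\hat t\ge5/8\}$, whose probability tends to one,
$$
L_{p_n}(\hat t)\le L_p(\hat t)-x/\sqrt n.
$$
The conditional probability of $\{\tilde L>L_p(\hat t)-x/\sqrt n\}$ given $\hat t$ is the same under $p$ and $p_n$. By hypothesis, it is at most $\alpha+o_P(1)$ under $p_n$. Contiguity transfers this to $p$, and taking expectations completes the proof. ∎
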